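\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\NN}{\mathbb N}
\newcommand{\bA}{\mathbb A}
\newcommand{\bM}{\mathbf M}
\newcommand{\bU}{\mathbf U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cH}{\mathcal H}
\newcommand{\Mbar}{\overline M}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
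\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{reminder}[thm]{Reminder}
\newtheorem{construction}[thm]{Construction}

\title{A Residue Theorem for Derived Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Bott vanishing theorem and the Baum--Bott residue theorem for virtual fundamental classes. Consider a derived foliation of virtual codimension $q$ on a quasi-smooth derived Deligne--Mumford stack, and a characteristic class of degree greater than $q$ of complexes which are flat along the leaves. We show that its cap product with the virtual class is a sum of canonical residues, carried by the singular locus of the foliation. For vector bundles, these residues are deformation invariant in degrees greater than $q+1$. Baum--Bott residues, the fixed-point contributions of Graber--Pandharipande, and the Kiem--Li class of a $(-1)$-shifted function are special cases.

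As applications, we attach residual Gromov--Witten invariants to every singular foliation on a smooth projective variety, in every rank and genus. We also obtain a vanishing theorem for the Gromov--Witten invariants of a variety with a regular foliation, and a localization theorem at the zeros of a holomorphic one-form.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the enumerative content of derived foliations. These objects were developed by To\"en and Vezzosi \cite{TV2}, who used them in \cite{TV1} to study the stable maps preserved by a vector field. Alfieri \cite{Alf} then showed that any derived foliation on a smooth projective variety induces one on its derived stacks of stable maps, and suggested that there should be Gromov--Witten invariants relative to it. We construct such invariants, and prove the formula relating them to the usual ones.

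We work over $\CC$, with cohomological conventions for complexes. We write $H_*$ for Borel--Moore homology with complex coefficients, and a Chern class $c_j$ is said to have degree $j$.

\subsection{Classical Residues}

Let $F$ be a holomorphic foliation of codimension $q$ on a complex manifold. If $F$ is regular, Bott \cite{Bo} proved that the Chern polynomials of degree $p>q$ of its normal bundle vanish. The same holds for any bundle with a flat connection along the leaves: its curvature can be placed in the ideal generated by the conormal forms, and the $(q+1)$-st power of this ideal is zero. If $F$ is singular, Baum and Bott \cite{BB} expressed these classes as sums of residues on the singular set. The residues vary with the foliation for $p=q+1$, and are rigid for $p>q+1$ \cite{BB,He}.

Moduli spaces are not manifolds, and the normal bundle of a derived foliation on them is replaced by a complex. To\"en and Vezzosi \cite{TV2} study characteristic classes through a filtration built from the exterior powers of the conormal complex. These powers need not vanish beyond the rank of the complex, and Bott's statement is in fact false with this rank in place of $q$. For the foliation by points, it would say that Chern classes vanish above the virtual dimension. We will show that the theory is restored when the fundamental class is replaced by the virtual one.

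\subsection{Derived Foliations and Main Results}

We present a derived foliation $\cF$ on $\bU$ by the map $\pi:\bU\to\cB$ to its leaf space, which is in general only a formal object, see Section~\ref{s:fol}. It has a tangent and a normal complex, which fit in a triangle
\[\TT_\cF\longrightarrow\TT_\bU\longrightarrow\NN=\pi^*\TT_\cB .\]
The \emph{virtual codimension} of $\cF$ is the rank of $\NN$, and may be negative. We say that $\cF$ is \emph{regular} if $\TT_\cF$ and $\NN$ both have amplitude $[0,1]$. A \emph{crystal} is a perfect complex pulled back from $\cB$, for example $\NN$. The following is our main theorem.

\begin{thm}\label{t:main}
Let $\bM$ be a quasi-smooth derived Deligne--Mumford stack of virtual dimension $d$, whose truncation $M$ is separated, of finite type, and has the resolution property. Let $i:S\to M$ be a closed substack, and $\cF$ a regular derived foliation of virtual codimension $q$ on its complement. Let $E_1,\dots,E_l$ be perfect complexes on $M$ with the structure of crystals on $M\setminus S$, and let $\varphi$ be a polynomial in their Chern classes, homogeneous of degree $p>q$.

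Then there is a canonical class $\Res_\varphi(\cF)\in H_{2(d-p)}(S)$, compatible with restriction to open substacks, such that
\[\varphi\cap[M]^\vir=i_*\Res_\varphi(\cF).\]
In particular, if $\cF$ is regular everywhere, then $\varphi\cap[M]^\vir=0$.
\end{thm}

Each connected component of $S$ thus receives a residue, which depends only on a neighbourhood of that component. Note that the theorem has content only when the leaves have positive virtual dimension $d-q$. One degree above the threshold, the residues are rigid.

\begin{thm}\label{t:rigid}
Let the data of Theorem~\ref{t:main} vary in a family over a smooth connected curve $\Delta$, in the sense of Section~\ref{s:rigid}. Assume that the $E_j$ are vector bundles and that $p\geq q+2$. Let $S'\subset S$ be open and closed, and proper over $\Delta$, and let $\gamma\in H^{2(d-p)}(S')$. Then the number
\[\int_{S'_t}\gamma\cap\Res_\varphi(\cF_t)\]
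does not depend on $t\in\Delta$.
\end{thm}

Let now $X$ be a smooth projective variety. Let $F\subset T_X$ be a foliation, i.e.\ a saturated involutive subsheaf, of codimension $c$ and with normal sheaf $N_F=T_X/F$. Let $X^\circ$ be the open set where the sheaf $F$ is locally free. Its complement has codimension at least $3$, and is empty if $F$ has rank one. We set
\begin{equation}\label{e:q}
q=c_1(N_F)\cdot\beta+(c-3)(1-g)+n .
\end{equation}
This is the virtual dimension that the stack of stable maps to the leaf space would have, if the leaf space were a variety.

\begin{thm}\label{t:gw}
Let $\varphi$ be a polynomial of degree $p>q$ in the classes $\psi_i$, $\lambda_j$ and $ev_i^*c_j(N_F)$ on $M=\Mbar_{g,n}(X,\beta)$. Then $\varphi\cap[M]^\vir$ is the sum of canonical residues on the components of a closed substack $S$ determined by $F$. If $\beta\neq0$ and $(g,n)\neq(1,0)$, every stable map in $S$ with image in $X^\circ$ has a non-contracted component which either
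\begin{enumerate}
\item lies in the singular set of $F$, or
\item is a rational curve with at most two special points, tangent to $F$.
\end{enumerate}
\end{thm}

Integrating cohomology classes against these residues gives the \emph{residual Gromov--Witten invariants} of $(X,F)$, and their sum over the components of $S$ is an ordinary Gromov--Witten invariant. For a regular foliation, we can remove the contribution of the rational curves in the leaves, and we get an unconditional vanishing theorem.

\begin{thm}\label{t:bott}
Assume that $F$ is regular and that $2g-2+n>0$. Let $\eta$ be an algebraic class of codimension $e$ on $\Mbar_{g,n}$. For $1\leq i\leq n$, let $\varphi_i$ be a polynomial of degree $p_i$ in the Chern classes of bundles with a flat connection along $F$, such as $N_F$. If $e+\sum p_i>q$, then for all $\gamma_1,\dots,\gamma_n\in H^*(X)$,
\[\int_{[\Mbar_{g,n}(X,\beta)]^\vir}\eta\cup\prod_{i=1}^n ev_i^*(\varphi_i\cup\gamma_i)=0 .\]
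\end{thm}

Here are two examples of consequences.

\begin{ex}[See proof in Corollary~\ref{c:traj}]
Let $X$ be a Calabi--Yau threefold with a foliation by curves $F$ with isolated singularities. Suppose that a class $\beta\neq0$ with $K_F\cdot\beta\leq0$ has a nonzero Gromov--Witten invariant in genus zero. Then $F$ has an invariant rational curve.
\end{ex}

\begin{ex}[See proof in Corollary~\ref{c:form}]
Suppose that $X$ has a nowhere vanishing holomorphic one-form. Then its Gromov--Witten classes in $H^{2k}(\Mbar_{g,n})$ with $k<g-1$ pair to zero with all algebraic classes. For an arbitrary one-form, these pairings localize on the stable maps sending a subcurve of positive genus into its zero locus.
\end{ex}

\begin{rmk}
The closest earlier results are the following. For a torus action, the virtual class is localized by Graber and Pandharipande \cite{GP}. For a vector field, To\"en and Vezzosi \cite{TV1} define classes counting its zeros on the stack of stable maps. For a cosection of the obstruction sheaf, the virtual class is localized by Kiem and Li \cite{KL}, see also \cite{KP}. We compare our residues with \cite{BB,GP,KL} in Section~\ref{s:compare}. When $S$ is empty and $\cB$ is an algebraic Deligne--Mumford stack, $[M]^\vir$ is the virtual pull-back of $[\cB]^\vir$, and the vanishing holds for dimension reasons. This is the situation studied by Manolache \cite{Ma}, and it covers Theorem~\ref{t:bott} for a smooth fibration and classes coming from its base. That argument is not available for a general foliation, whose leaf space is not algebraic.
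\end{rmk}

In order to prove Theorem~\ref{t:main}, we will carry the foliation over to the intrinsic normal cone. Consider a component of this cone, along which the obstruction space of $\cB$ has generic dimension $b$. We show in Proposition~\ref{p:cone} that it carries a classical foliation of codimension at most $q+b$. On the other hand, the Euler form which computes the virtual class can be placed in the $b$-th power of the conormal ideal of this foliation. The number $b$ depends on the component, but it cancels in Bott's argument. The prototype of Proposition~\ref{p:cone} is the cone reduction of Kiem and Li, and the Chern--Weil theory with supports follows \cite{BB,Su}.

\subsection{Plan of the Paper}

In Section~\ref{s:fol}, we describe a regular derived foliation in formal coordinates, and construct the connections carried by crystals. In Section~\ref{s:cone}, we prove the bound on the normal cone. In Section~\ref{s:res}, we construct the residues and prove Theorems~\ref{t:main} and~\ref{t:rigid}. In Section~\ref{s:app}, we prove Theorems~\ref{t:gw} and~\ref{t:bott} and their corollaries. Section~\ref{s:future} lists some questions that we leave open. Appendix~\ref{s:super} contains the Chern--Weil theory needed for crystals which are not vector bundles.

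\section{Derived Foliations and Leaf Spaces}\label{s:fol}

In this section, $\bU$ is a quasi-smooth derived Deligne--Mumford stack of finite type, with truncation $U$. Pull-backs of complexes are derived.

\subsection{Definitions}

\begin{df}\label{d:leaf}
A \textup{leaf space} is a derived prestack $\cB$, algebraic or complex analytic, which has a perfect cotangent complex, and whose formal completion at each complex point is a formal moduli problem. By a \textup{derived foliation} on $\bU$ we mean a map $\pi:\bU\to\cB$ to a leaf space, with $\bU$ replaced by $\bU^\an$ in the analytic case.
\end{df}

\begin{rmk}
In \cite{TV2,Alf}, derived foliations are defined as graded mixed algebras. By the main theorem of \cite{BMN} and the duality of \cite{Fu}, a perfect one on a derived scheme of finite presentation comes from a map to a formal leaf space, and this is compatible with \'etale maps. See also \cite{GR}. We take the leaf space as our starting point, and we construct it directly in each application.

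For derived analytic geometry we refer to \cite{PY}. We will only evaluate $\cB$ on Artinian dg algebras, and on split square-zero extensions of smooth spaces by coherent sheaves. The proofs are therefore identical in the algebraic and analytic cases.
\end{rmk}

From now on, the foliation is regular of virtual codimension $q$. Since $H^2(\TT_\cF)=0$, we have a surjection of coherent sheaves on $U$:
\begin{equation}\label{e:surj}
H^1(\TT_\bU|_U)\longrightarrow H^1(\NN|_U).
\end{equation}

\subsection{Formal Charts}

Let $x$ be a complex point of $U$. An \'etale neighbourhood of $x$ in $\bU$ is the derived zero locus of functions $\zeta=(\zeta_1,\dots,\zeta_m)$ on a smooth affine scheme $\Spec A$. Let $\widehat A$ be the completion of $A$ at $x$. We set $a=\dim H^0(\NN_x)$ and $b=\dim H^1(\NN_x)$, so that $a-b=q$.

\begin{lem}\label{l:chart}
There are power series $\sigma_1,\dots,\sigma_b\in\CC[[u_1,\dots,u_a]]$ without constant term, elements $h_1,\dots,h_a$ of the maximal ideal of $\widehat A$, and a $b\times m$ matrix $\Phi$ over $\widehat A$, such that
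\begin{equation}\label{e:chart}
\sigma(h)=\Phi\,\zeta
\end{equation}
and such that the following hold for $R=\CC[[u]]/(\sigma)$.
\begin{enumerate}
\item On the formal completion of $U$ at $x$, the map $\pi$ factors through a map $\Spf R\to\cB$, by $u\mapsto h$.
\item On this completion, every crystal $E$ is the base change of a finite complex $E_R$ of finite free $R$-modules. For $\NN$, this is the Jacobian complex $R^a\to R^b$ of $\sigma$.
\item The map $\TT_\bU\to\NN$ is given by $dh$ in degree $0$ and by $\Phi$ in degree $1$.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite{Lu,Pr}, formal moduli problems are equivalent to $L_\infty$-algebras, the underlying complex being the tangent complex shifted by one. The completion of $\cB$ at $\pi(x)$ has a minimal model, of dimension $a$ in degree $1$ and $b$ in degree $2$. Its Chevalley--Eilenberg algebra is a Koszul algebra $\CC[[u]]\otimes\Lambda(\xi_1,\dots,\xi_b)$, with $\xi_j$ in degree $-1$ and $d\xi_j=\sigma_j$.

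The completion of $\pi$ is represented by an $L_\infty$-morphism, i.e.\ by a continuous map from this dg algebra to the Koszul algebra of $\zeta$ over $\widehat A$. Let $h$ be the image of $u$, and $\Phi$ the matrix giving the image of $\xi$. Compatibility with the differentials is \eqref{e:chart}, and assertions 1 and 3 follow. For assertion 2, a perfect complex on $\cB$ gives a compatible system of perfect complexes on the Artinian quotients of $R$, hence a perfect complex over $R$.
\end{proof}

\subsection{Connections along the Leaves}

Let $Y$ be a connected smooth Deligne--Mumford stack, with any map $\nu:Y\to U$. The complex $L=\nu^*\NN^\vee$ lies in degrees $\leq0$ and maps to $\Omega^1_Y$. We set
\[\cN_0=\operatorname{im}\big(H^0(L)\to\Omega^1_Y\big),\qquad
\Omega^j_\cF=\Omega^j_Y/(\cN_0\wedge\Omega_Y^{j-1}),\qquad
\overline\Omega{}^j_\cF=\Omega^j_\cF/\text{torsion}.\]
By Lemma~\ref{l:chart}, the completion of $\cN_0$ at any point is generated by the exact forms $d(\nu^*h_i)$. The de Rham differential therefore descends to $\Omega^\bullet_\cF$ and to $\overline\Omega{}^\bullet_\cF$.

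\begin{lem}\label{l:conn}
Let $E$ be a crystal.
\begin{enumerate}
\item If $E$ lies in degrees $\leq k$, then $H^k(\nu^*E)$ has a canonical flat connection with values in $\Omega^1_\cF$. It is natural in $E$, and compatible with all maps $Y'\to Y$.
\item If all the sheaves $H^i(\nu^*E)$ have projective dimension at most $1$, then each has a canonical flat connection with values in $\overline\Omega{}^1_\cF$. It is compatible with dominant maps $Y'\to Y$.
\end{enumerate}
On the completion at a point $y\in Y$, these connections are induced by $1\otimes d$ on $E_R\otimes_R\widehat\cO_y$.
\end{lem}

\begin{proof}
Let $\mathcal A^\bullet$ be $\Omega^\bullet_\cF$ in the first case and $\overline\Omega{}^\bullet_\cF$ in the second. Let $Y[\mathcal A^1]$ be the split square-zero extension of $Y$ by $\mathcal A^1$. It has two retractions $r_0,r_1$ onto $Y$, given by $f\mapsto f$ and $f\mapsto f+df$.

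The space of extensions of $\pi\nu$ to $Y[\mathcal A^1]$ is $\Map(L,\mathcal A^1)$. As $L$ lies in degrees $\leq0$, this space is the discrete set $\Hom(H^0(L),\mathcal A^1)$. Both $\pi\nu r_0$ and $\pi\nu r_1$ correspond to its zero element, so there is a unique homotopy between them relative to $Y$. We obtain an isomorphism
\[r_1^*\nu^*E\simeq r_0^*\nu^*E\]
which is the identity on $Y$.

The pull-backs $r_0^*$ and $r_1^*$ commute with the cohomology sheaves under consideration. In the first case this is right exactness. In the second case, a sheaf of projective dimension at most $1$ is Tor-independent from any torsion-free sheaf, since the first Tor sheaf is torsion and embeds in a torsion-free sheaf. For each of these sheaves $G$ we thus get an isomorphism $r_1^*G\simeq r_0^*G$, i.e.\ a connection $G\to G\otimes\mathcal A^1$. The compatibilities follow from the uniqueness of the homotopy.

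On the completion at $y$, the maps $r_0$ and $r_1$ agree on $R$, since $d(\nu^*h_i)$ is zero in $\mathcal A^1$. By uniqueness on each infinitesimal neighbourhood of $y$, this equality is our homotopy. The completed connection is therefore induced by $1\otimes d$. Its square is zero because $E_R\otimes_R\widehat{\mathcal A}{}^\bullet$ is a double complex, so the connection is flat.
\end{proof}

\section{The Normal Cone along the Leaves}\label{s:cone}

In this section and the next, we are in the setting of Theorem~\ref{t:main}, with $U=M\setminus S$.

\begin{reminder}
We recall the construction of the virtual class from \cite{BF}. Choose a vector bundle $V$ on $M$ with a surjection onto the obstruction sheaf $H^1(\TT_\bM|_M)$. In a chart $(A,\zeta)$, this sheaf is the cokernel of $d\zeta$, and we can lift the surjection to a map $\ell:V\to\cO^m$. The normal cone of the ideal $(\zeta)$ is a closed subcone of $\cO^m$, stable under translation by the image of $d\zeta$. Its inverse image under $\ell$ does not depend on the choices. These inverse images glue to a cone $W\subset V$ of pure dimension $d+\rk V$, and
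\[[M]^\vir=0_V^![W].\]
\end{reminder}

Let $Y$ be a connected smooth Deligne--Mumford stack with a map to $W|_U$. We denote by $\nu:Y\to U$ the projection, and by $s$ the tautological section of $V$ on $Y$, omitting the pull-back from the notation. Set $Q=H^1(\nu^*\NN)$, and let $b$ be its generic rank. By \eqref{e:surj}, there is a surjection $\pr:V\to Q$, and we set $\bar s=\pr(s)$. By Lemma~\ref{l:conn}, the sheaf $Q$ has a flat connection $\nabla^Q$ modulo $\cN_0$.

On the open set where $Q$ is locally free and $\cN_0$ is a subbundle, let
\[\cN\subset\Omega^1_Y\]
be generated by $\cN_0$ and by the components of $\nabla^Q\bar s$. By the Frobenius theorem, $Q$ has local horizontal frames on this open set. So $\cN$ is locally generated by the differentials of the first integrals of $\cN_0$ and of the coordinates of $\bar s$ in such a frame. In particular, it generates a differential ideal. We denote by $Y^\gen$ the dense open set where $Q$ is locally free and both $\cN_0$ and $\cN$ are subbundles.

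\begin{prop}\label{p:cone}
We have $\rk\cN\leq q+b$.
\end{prop}

\begin{proof}
Let $y\in Y^\gen$, and apply Lemma~\ref{l:chart} at $x=\nu(y)$. Since top cohomology commutes with base change, $H^1(\NN_x)$ has dimension $b$, so that $a=q+b$.

The completion of $Q$ at $y$ is a quotient of $\widehat\cO_y^{\,b}$ which is free of rank $b$. It is therefore equal to $\widehat\cO_y^{\,b}$, and the standard basis is horizontal by Lemma~\ref{l:conn}. In this basis, the coordinates of $\bar s$ are
\[w=\Phi\,\ell(s)\in\widehat\cO_y^{\,b}.\]
The completion of $\cN$ is thus generated by $dh_1,\dots,dh_a,dw_1,\dots,dw_b$.

We claim that $(h,w)$ is a point of the normal cone of the ideal $(\sigma)\subset\CC[[u]]$. The equations of this cone are the polynomials $G(u;z_1,\dots,z_b)$, homogeneous of some degree $k\geq0$ in $z$, such that $G(u;\sigma)\in(\sigma)^{k+1}$. For such a $G$, the relation \eqref{e:chart} gives
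\[G(h;\Phi\zeta)\in(\zeta)^{k+1}\widehat A .\]
So $G(h;\Phi\,\cdot\,)$ is an equation of the normal cone of $(\zeta)\widehat A$. By flatness of completion, this cone is the base change of the normal cone of $(\zeta)$, on which $\ell(s)$ lies. Hence $G(h;w)=0$, which proves the claim.

We have thus a ring map $\bigoplus_k(\sigma)^k/(\sigma)^{k+1}\to\widehat\cO_y$ whose image contains the $h_i$ and the $w_j$. Its source has Krull dimension $a$. After localizing and completing the source, the image becomes a complete local domain $B\subset\widehat\cO_y$ of dimension at most $a$. It is finite over a subring $\CC[[t_1,\dots,t_{a'}]]$ with $a'\leq a$. We are in characteristic zero, so differentiating minimal polynomials shows that the differential of any element of $B$ is a combination of $dt_1,\dots,dt_{a'}$ over the fraction field of $\widehat\cO_y$. Therefore $\rk\cN\leq a=q+b$.
\end{proof}

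\section{Residues of Derived Foliations}\label{s:res}

We first construct a cohomology class with supports on smooth stacks mapping to the cone. We then push it forward to $S$.

\subsection{Localized Classes on Test Stacks}

\begin{df}
A \textup{test stack} is a connected smooth Deligne--Mumford stack $Y$ with a proper map to $W$, such that all the sheaves $H^i(\nu^*E_j)$ have projective dimension at most $1$, where $\nu:Y\to M$ is the projection.
\end{df}

Every integral closed substack of $W$ is the birational image of a test stack. Indeed, represent the $E_j$ by bounded complexes of vector bundles. By taking closures in Grassmann bundles, we can make the images of all their differentials locally free, and we then resolve singularities. In the same way, any two such test stacks are dominated by a third.

Let $Y$ be a test stack, viewed as a complex orbifold. We set
\[Y_0=\{s=0\},\qquad Y_S=\nu^{-1}(S),\qquad\Sigma=Y_0\cap Y_S .\]
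The maps $Y_0\to M$ and $\Sigma\to S$ are proper. The constructions of the previous sections apply to $Y\setminus Y_S$, which is either dense or empty.

Appendix~\ref{s:super} defines \emph{adapted superconnections} on the sheaves $H^i(\nu^*E_j)$. They produce forms representing the classes $\ch_k(\nu^*E_j)=\sum_i(-1)^i\ch_kH^i(\nu^*E_j)$. On $Y^\gen$, wherever the superconnections are adapted, the form representing $\ch_k$ lies in the $k$-th power of the ideal generated by $\cN_0$. For a vector bundle, an adapted superconnection is just a smooth connection extending $\bar\partial$ and the connection of Lemma~\ref{l:conn}.

\begin{df}\label{d:system}
Let $O_0$ and $O_S$ be open neighbourhoods of $Y_0$ and $Y_S$. A \textup{system} for $(O_0,O_S)$ consists of superconnections $\bA$ on the $H^i(\nu^*E_j)$ and a smooth connection $D$ on $V$, such that:
\begin{enumerate}
\item[(a)] outside a closed subset of $Y$ contained in $O_0$, we have $Ds=0$;
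\item[(b)] outside a closed subset of $Y$ contained in $O_S$, the $\bA$ are adapted, and $\pr\circ D\equiv\nabla^Q\circ\pr$ modulo $\cN$ at the points of $Y^\gen$.
\end{enumerate}
\end{df}

We always take these closed subsets to contain $Y_0$ and $Y_S$ respectively. In condition (b), $\nabla^Q$ acts on smooth sections by the Leibniz rule.

\begin{construction}\label{c:system}
Systems exist for all $(O_0,O_S)$. On $Y\setminus Y_S$, the connection of $Q$ lifts locally to holomorphic connections on $V$, because $V$ is locally free and $\pr$ is surjective. By a partition of unity, glue these lifts with each other and with an arbitrary connection on $O_S$, and call the result $\nabla$. Choose a smooth section $s^*$ of $V^\vee$ with $s^*(s)=1$ outside a closed subset contained in $O_0$, and set
\[D=\nabla-(\nabla s)\otimes s^* .\]
Then (a) holds. The congruence in (b) holds for $\nabla$, and it still holds for $D$ because $\pr(\nabla s)\equiv\nabla^Q\bar s\equiv0$ modulo $\cN$. The superconnections are given by Lemma~\ref{l:super} and a cut-off function.
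\end{construction}

\begin{lem}\label{l:vanish}
For any system, the closed form $\omega=\varphi(\bA)\wedge\ctop(D)$ has its support in $O_0\cap O_S$.
\end{lem}

\begin{proof}
Where (a) holds, the curvature of $D$ kills the nowhere zero section $s$, so its determinant vanishes.

Where (b) holds, it suffices by continuity to prove the vanishing on $Y^\gen$. Let $\cI$ be the differential ideal of smooth forms generated by $\cN$. Since $\nabla^Q$ is flat, condition (b) gives $\pr\circ D^2\equiv0$ modulo $\cI$. In a suitable frame, $b$ rows of the curvature matrix of $D$ thus have their entries in $\cI$, so that $\ctop(D)\in\cI^b$. We also have $\varphi(\bA)\in\cI^p$. By Proposition~\ref{p:cone},
\[p+b>q+b\geq\rk\cN ,\]
and therefore $\omega\in\cI^{p+b}=0$.
\end{proof}

The form $\omega$ defines a class in $H^*(Y,Y\setminus(O_0\cap O_S))$, and this class does not depend on the system. Indeed, two systems for $(O_0,O_S)$ are the ends of a system on $Y\times[0,1]$, by linear interpolation for $D$ and by Lemma~\ref{l:super} for $\bA$. The proof of Lemma~\ref{l:vanish} applies on $Y\times[0,1]$, so the two forms differ by the differential of a form supported in $O_0\cap O_S$.

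These classes are compatible when $O_0$ and $O_S$ shrink. Moreover, every open neighbourhood $O$ of $\Sigma$ is of the form $O_0\cap O_S$, as one sees by separating the disjoint closed sets $Y_0\setminus O$ and $Y_S\setminus O$. Finally, the regular neighbourhoods of $\Sigma$ for triangulations of the coarse space of $Y$ are cofinal, and for them $H^*(Y,Y\setminus O)=H^*(Y,Y\setminus\Sigma)$. We have thus defined a canonical class
\[\rho_Y\in H^{2(p+\rk V)}(Y,Y\setminus\Sigma).\]

\begin{lem}\label{l:rho}
The classes $\rho_Y$ have the following properties.
\begin{enumerate}
\item The image of $\rho_Y$ in $H^*(Y,Y\setminus Y_0)$ is $\varphi\cup e(V,s)$, where $e(V,s)$ is the Euler class of $V$ localized by $s$.
\item For a dominant map of test stacks $Y'\to Y$, the pull-back of $\rho_Y$ is $\rho_{Y'}$.
\item If the $E_j$ are vector bundles, this holds for every map of test stacks.
\end{enumerate}
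\end{lem}

\begin{proof}
Assertion 1 is the usual description of the localized Euler class, by a connection for which the section is parallel away from its zeros \cite{Su}. Under the hypotheses of 2 or 3, the systems of Construction~\ref{c:system} pull back to systems, by Lemmas~\ref{l:conn} and~\ref{l:super}. For 3, the connections on the $E_j$ are built like $\nabla$, from local lifts of the connections of Lemma~\ref{l:conn}(1). A map of test stacks is proper, so the inverse images of the neighbourhoods of $\Sigma$ are cofinal among the neighbourhoods of its inverse image. This gives the equalities.
\end{proof}

\subsection{The Residue Theorem}

For an integral closed substack $Z\subset W$, choose a test stack $Y$ birational to $Z$, and set
\[\rho[Z]=\nu_*(\rho_Y\cap[Y])\in H_*(S).\]
This does not depend on $Y$, by Lemma~\ref{l:rho}(2). We extend $\rho$ linearly to cycles, and we define
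\[\Res_\varphi(\cF)=\rho[W]\in H_{2(d-p)}(S).\]

\begin{lem}\label{l:V}
The class $\rho[W]$ does not depend on $V$.
\end{lem}

\begin{proof}
Given two choices, the resolution property provides a vector bundle surjecting onto their fibre product over the obstruction sheaf. It thus suffices to compare $V$ with a bundle $V'$ surjecting onto it, with kernel $K$. The cone $W'$ is the inverse image of $W$, and if $Y$ is a test stack for $W$, then $Y'=Y\times_VV'$ is one for $W'$. A smooth splitting $V'=V\oplus K$ identifies $Y'$ with the total space of $K$ over $Y$, and its tautological section with $s'=(s,\tau)$. It suffices to show that $\rho_{Y'}$ is the product of $\rho_Y$ with the Thom class of $K$.

Pull back a system $(\bA,D)$ from $Y$, and let $Z_1\subset Y'$ be the inverse image of the closed set in condition (a). Choose a connection $D^K$ on $K$ over $Y'$ for which $\tau$ is parallel outside a thin closed tube $Z_2$ around the zero section. Then $\ctop(D^K)$ is a Thom form. The connection $D'=D\oplus D^K$ satisfies (b), and $\varphi(\bA)\wedge\ctop(D')=\omega\wedge\ctop(D^K)$.

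To arrange (a), fix a small closed neighbourhood $Z_3$ of $Z_1\cap Z_2$. Choose a smooth section $s^*$ of $V'^\vee$ such that, outside $Z_3$, we have $s^*(s')=1$, and $s^*$ vanishes on $V$ near $Z_1$ and on $K$ near $Z_2$. Consider
\[D'_t=D'-t\,(D's')\otimes s^*,\qquad t\in[0,1].\]
This family satisfies (b), and $D'_1$ satisfies (a). Near each point outside $Z_3$, the family is block triangular with diagonal blocks $D$ and $D^K$, one of which has a nowhere zero parallel section. Its Euler form therefore vanishes there. Hence the forms attached to $D'_0$ and $D'_1$ are cohomologous, with supports in an arbitrarily small neighbourhood of $\Sigma$ in $Y'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The residue is canonical by Lemma~\ref{l:V}. Write $[W]=\sum m_k[W_k]$, and choose test stacks $Y_k$ birational to the $W_k$. By Lemma~\ref{l:rho}(1) and the projection formula,
\[i_*\rho[W]=\sum_km_k\,\nu_*\big((\varphi\cup e(V,s))\cap[Y_k]\big)=\varphi\cap0_V^![W]=\varphi\cap[M]^\vir .\]
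Finally, test stacks and systems restrict to any open substack of $M$. If we use triangulations compatible with the complement of this open substack, the restricted regular neighbourhoods still compute cohomology with supports in $\Sigma$. The residue is thus compatible with restriction.
\end{proof}

\subsection{Rigidity}\label{s:rigid}

By a \emph{family} over $\Delta$, we mean data $(\bM,S,\pi:\bU\to\cB,E_j)$ as in Theorem~\ref{t:main}, with compatible maps from $\bM$ and $\cB$ to $\Delta$, such that:
\begin{itemize}
\item the map $\bM\to\Delta$ is quasi-smooth of relative virtual dimension $d$;
\item the complex $\NN_{/\Delta}=\pi^*\TT_{\cB/\Delta}$ has amplitude $[0,1]$ and rank $q$.
\end{itemize}
The derived fibres $\bU_t\to\cB_t$ are then regular foliations of virtual codimension $q$, and the total foliation has virtual codimension $q+1$.

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
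Since $p>q+1$, the above constructions apply to the total foliation. We choose $V$ with a surjection onto the relative obstruction sheaf of $\bM\to\Delta$, so that it serves for $\bM$ and for all the $\bM_t$. Let $W$ be the cone of $\bM$, and let $W(t)\subset W\times_\Delta\{t\}$ be the cone of $\bM_t$. By Vistoli's rational equivalence (\cite[\S5]{BF} and \cite{Kr}), we have
\begin{equation}\label{e:vistoli}
t^![W]=[W(t)]\quad\text{in the rational Chow group of }W\times_\Delta\{t\}.
\end{equation}

By Lemma~\ref{l:rho}(3) and the projection formula, for every test stack $j:Y\to W$ and every cycle $z$ on $Y$, we have
\[\rho(j_*z)=\nu_*(\rho_Y\cap z).\]
If $Y$ lies over $t$, this holds in $H_*(S_t)$. Taking for $z$ the divisor of a rational function, we see that $\rho$ induces a map from the Chow group of $W\times_\Delta\{t\}$ to $H_*(S_t)$. Taking $z=t^![Y]$, and applying Lemma~\ref{l:rho}(3) to resolutions of the components of $z$, we see that $\rho$ commutes with $t^!$. Hence \eqref{e:vistoli} gives
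\[t^!\rho[W]=\rho[W(t)]\quad\text{in }H_*(S_t).\]

On a test stack lying over $t$, the sheaf $\cN_0$ is the same for $\cF$ and for $\cF_t$, and $H^1(\nu^*\NN)$ is a horizontal quotient of $H^1(\nu^*\NN_{/\Delta})$. Construction~\ref{c:system} for $\cF_t$ is therefore also an instance of that construction for $\cF$. It follows that $\rho[W(t)]=\Res_\varphi(\cF_t)$.

Finally, cap $\gamma$ with the part of $\rho[W]$ carried by $S'$, and push forward to $\Delta$. The result is a multiple of $[\Delta]$. Applying $t^!$, we see that its coefficient is the number in the statement, for every $t$.
\end{proof}

\section{Applications}\label{s:app}

In this section, unless otherwise stated, $\bM$ is the derived stack of stable maps of \cite{STV}, with truncation $M=\Mbar_{g,n}(X,\beta)$. It is quasi-smooth, and $M$ is proper and has the resolution property. We denote by $\mathfrak M$ the smooth stack of prestable curves, by $\varpi$ the projection of a universal curve, and by $f$ the universal map to $X$.

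\subsection{Residual Gromov--Witten Invariants}

\begin{proof}[Proof of Theorem~\ref{t:gw}]
On $X^\circ$, the sheaf $F$ is a Lie algebroid. Let $X^\circ/F$ be its formal leaf space \cite{GR,BMN}, i.e.\ the quotient of $X^\circ$ by the formal groupoid integrating $F$. Its tangent complex pulls back to $[F\to T_X]\simeq N_F$.

Let $\cB$ be the prestack of prestable curves with a map to $X^\circ/F$. The usual deformation theory of maps from a proper curve shows that it is a leaf space. Its tangent complex relative to $\mathfrak M$ is the push-forward of the pulled-back tangent complex of $X^\circ/F$. Composition with $X^\circ\to X^\circ/F$ thus defines a derived foliation $\cF$ on the open substack of stable maps to $X^\circ$, with
\[\TT_\cF=R\varpi_*f^*F .\]
This is the tangent complex found in \cite{Alf}. It has amplitude $[0,1]$, and the Riemann--Roch formula shows that the virtual codimension is \eqref{e:q}.

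The foliation $\cF$ is therefore regular at $(C,f)$ exactly when $H^0(C,f^*F)$ injects into the tangent space of $M$. We let $S$ be the closed set of stable maps which leave $X^\circ$, or at which this injectivity fails. The cotangent lines and the Hodge bundle come from $\mathfrak M$, and the complexes $ev_i^*N_F$ come from $X^\circ/F$. They are thus crystals, and Theorem~\ref{t:main} applies.

It remains to describe $S$. The kernel of the map from $H^0(C,f^*T_X)$ to the tangent space of $M$ consists of the sections $df(\xi)$, where $\xi$ is an infinitesimal automorphism of the pointed curve. A stable map to $X^\circ$ thus lies in $S$ if and only if there is such a $\xi$, possibly zero, and a nonzero section $\theta\in H^0(C,f^*F)$ whose image in $f^*T_X$ is $df(\xi)$.

The section $\theta$ is constant on every connected contracted subcurve. As $\beta\neq0$ and $C$ is connected, $\theta$ is nonzero on some non-contracted component $C_1$. If $\xi$ vanishes on $C_1$, then $F\to T_X$ fails to be injective on the fibres along $f(C_1)$, so $f(C_1)$ lies in the singular set. Otherwise, as $(g,n)\neq(1,0)$, the component $C_1$ is rational with at most two special points, and it is tangent to $F$.
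\end{proof}

\begin{rmk}
The same proof allows in $\varphi$ the Chern classes of $ev_i^*E$ and of $R\varpi_*f^*E$, for any perfect complex $E$ on $X$ which is a crystal on $X^\circ$, and those of any perfect complex on $\mathfrak M$. The construction of the residues also applies to a perfect derived foliation on $X$, using its formal leaf space, with $S$ the locus where the induced foliation is not regular.
\end{rmk}

\begin{cor}\label{c:traj}
Let $F$ be a foliation by curves on $X$ with isolated singularities, and let $\beta\neq0$ satisfy $K_F\cdot\beta\leq0$. Suppose that some polynomial in the $\psi_i$ and the $ev_i^*c_j(N_F)$ has a nonzero integral against $[\Mbar_{0,n}(X,\beta)]^\vir$. Then the image of some stable map of class $\beta$ contains an invariant rational curve, passing through at most two singular points of $F$.
\end{cor}

\begin{proof}
We have $X^\circ=X$ and $d-q=1-K_F\cdot\beta>0$. Theorem~\ref{t:gw} therefore applies with $p=d$, and $S$ is not empty. As the singular set is finite, the component $C_1$ of the above proof covers an invariant rational curve. On the normalization of this curve, $F$ has non-negative degree, since $\theta$ is nonzero on $C_1$. The nonzero map from $F$ to $T_{\mathbb P^1}$ thus has at most two zeros, and it vanishes over each singular point of $F$.
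\end{proof}

\subsection{Regular Foliations and One-Forms}

We now use an analytic leaf space, in which rational curves in the leaves can be contracted. Let $\cH$ be the quotient stack of an \'etale groupoid of complex manifolds of dimension $c$, whose space of arrows need not be Hausdorff. Let $\kappa:X^\an\to\cH$ be any holomorphic map, and set $N=\kappa^*T_\cH$. We assume that $2g-2+n>0$, and we set
\[S=\{(C,f)\in M \mid H^1(C,f^*T_X)\to H^1(C,f^*N)\text{ is not surjective}\}.\]

\begin{prop}\label{p:haef}
The complement of $S$ in $\bM$ carries a regular derived foliation of virtual codimension $c_1(N)\cdot\beta+(c-3)(1-g)+n$. Perfect complexes pulled back from $\Mbar_{g,n}$ are crystals along it, and so are the bundles $ev_i^*\kappa^*E$, for $E$ a vector bundle on $\cH$.
\end{prop}

\begin{proof}
Let $\cB$ be the derived analytic prestack of prestable curves with a map to $\cH$. As above, it is a leaf space. We will map $\bM^\an$ to $\cB$ by composing with $\kappa$ and stabilizing.

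Call a component of a stable map $(C,f)$ \emph{vertical} if the differential of $\kappa f$ vanishes on it. We contract the vertical smooth rational components with fewer than three special points, and repeat until none is left. This gives a map $\st:C\to C'$, and every vertical component of $C'$ is stable because $2g-2+n>0$.

Let us do this in families. Near a given point of $\bM^\an$, choose three auxiliary sections through each non-vertical component, stabilize the pointed curve, and forget these sections. We obtain a contraction $\st:\mathcal C\to\mathcal C'$ extending the given one. It satisfies $R\st_*\cO=\cO$, since this holds over the stack of prestable curves and is preserved by derived base change.

Over the given point, a non-trivial fibre of $\st$ is a vertical tree of rational curves. This tree is simply connected and $\kappa f$ is locally constant on it, so $\kappa f$ lifts to an \'etale chart of $\cH$ on a neighbourhood of the tree. There it is given by $c$ holomorphic functions, and these descend uniquely along $\st$. After shrinking the base, $\kappa f$ thus descends uniquely to $\mathcal C'$.

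At nearby points, the contracted components are then vertical. Moreover, the descended map has no infinitesimal automorphisms there, as this condition is open. So $\st$ is at each point the contraction described above. The family $\mathcal C'$ is determined by the underlying topological quotient of $\mathcal C$, because its structure sheaf is $\st_*\cO$. The local constructions therefore glue to a map $\pi:\bM^\an\to\cB$.

At a point $(C,f)$, using $R\st_*\cO=\cO$, the normal complex fits in a triangle
\[R\Gamma(C,f^*N)\longrightarrow\NN_{(C,f)}\longrightarrow\TT_{\mathfrak M,C'} .\]
This gives its rank. It has no cohomology in degree $-1$, since the map from $C'$ has no infinitesimal automorphisms. As $\mathfrak M$ is smooth, $H^1(\NN_{(C,f)})$ is a quotient of $H^1(C,f^*N)$. Outside $S$, the obstruction space of $\bM$ thus surjects onto it, which means that $\TT_\cF$ has amplitude $[0,1]$. Finally, the maps from $\bM^\an$ to $\Mbar_{g,n}^\an$ and the maps $\kappa\circ ev_i$ factor through $\cB$, which gives the statement on crystals.
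\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bott}]
We take for $\cH$ the quotient stack of the monodromy groupoid of $F$, restricted to a complete transversal. The map $\kappa$ is a submersion with $N=N_F$, so $S$ is empty. Bundles with a flat connection along $F$ descend to $\cH$. Moreover, the class of an integral substack $Z\subset\Mbar_{g,n}$ of codimension $e$ is $\ch_e(\cO_Z)$, and $\cO_Z$ is perfect. Proposition~\ref{p:haef} and Theorem~\ref{t:main} thus give
\[\Big(\eta\cup\prod_iev_i^*\varphi_i\Big)\cap[M]^\vir=0 .\qedhere\]
\end{proof}

\begin{cor}\label{c:form}
Let $\alpha$ be a holomorphic one-form on $X$, and let $\eta$ be an algebraic class of codimension greater than $2g-2+n$ on $\Mbar_{g,n}$. Then $\eta\cap[M]^\vir$ comes from the homology of the locus of stable maps which send a connected subcurve of positive arithmetic genus into the zero set of $\alpha$. In particular, it is zero if $\alpha$ has no zeros.
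\end{cor}

\begin{proof}
Let $H_1(X,\mathbb Z)$ act on $\CC$ by translation by the periods of $\alpha$. We take for $\cH$ the quotient stack, and for $\kappa$ a primitive of $\alpha$. Then $N=\cO_X$, and the virtual codimension is $2g-2+n$.

By Serre duality, $(C,f)$ lies in $S$ if and only if some nonzero section of $\omega_C$ has zero product with the section $f^*\alpha$ of $f^*\Omega^1_X$. Such a section vanishes outside the union $C_0$ of the components mapping into the zero set of $\alpha$. It is thus a section of $\omega_{C_0}$, and some connected component of $C_0$ has positive arithmetic genus. We conclude by Theorem~\ref{t:main}.
\end{proof}

\subsection{Comparison with Known Localization Theorems}\label{s:compare}

\begin{ex}[Baum--Bott]
If $\bM=M$ is a manifold, we can take $V=0$ and $W=M$. Our construction is then the Chern--Weil construction of \cite{BB}, carried out on a blow-up of $M$. This is the case $g=0$, $n=3$, $\beta=0$ of Theorem~\ref{t:gw}. On a surface, the residue of $c_1^2$ at a zero of a vector field with nonzero eigenvalues $\lambda,\mu$ is $(\lambda+\mu)^2/\lambda\mu$. The bound $p\geq q+2$ of Theorem~\ref{t:rigid} is therefore optimal.
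\end{ex}

\begin{ex}[Kiem--Li]
Let $\bM$ be as in Theorem~\ref{t:main}, and let $\pi:\bM\to\Spec\CC[\xi]$, with $\xi$ in degree $-1$, be a $(-1)$-shifted function. Then $\NN=\cO[-1]$, and $\pi$ defines a cosection of the obstruction sheaf. The foliation is regular away from the zero locus $S$ of this cosection. As $q=-1$, we can take $\varphi=1$, and the virtual class itself localizes.

On a test stack not lying over $S$, we have $\bar s=0$ by the claim in the proof of Proposition~\ref{p:cone}, since $\sigma=0$. After blowing up, the cosection is a surjection $V\to\cO(-Z)$, for a divisor $Z$ lying over $S$, and $s$ is a section of its kernel $V_1$. Choosing $D$ to preserve $V_1$, we find
\[\rho_Y\cap[Y]=-e(V_1,s)\cap[Z].\]
On a test stack lying over $S$, we have $\rho_Y=e(V,s)$. These are the formulas defining the localized Gysin map of \cite{KL}, so $\Res_1(\cF)$ is the homology class of the cosection localized cycle.
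\end{ex}

Finally, let a torus $T$ act on $X$, and hence on the stack $\bM$ of stable maps. Let $v$ be an element of the Lie algebra of the maximal compact subgroup $T_c$, generating a dense subgroup of $T_c$. The complex flow of $v$ defines a derived foliation $\bM^\an\to[\bM^\an/\CC]$. It has virtual codimension $d-1$, and it is regular away from $S=M^T$. Equivariant vector bundles are crystals along it.

\begin{prop}
Let $\varphi$ be a polynomial of degree $d$ in the Chern classes of equivariant vector bundles. The degree of the residue on a component $S'$ of $M^T$ is the value at $v$ of the Graber--Pandharipande contribution
\[\int_{[S']^\vir}\frac{\varphi^T}{e^T(N^\vir)} .\]
\end{prop}

\begin{proof}
We choose $V$ and the test stacks equivariantly. By the uniqueness in the proof of Lemma~\ref{l:conn}, the covariant derivative along $v$ on a crystal is the Lie derivative. As $s$ is invariant, $v$ is annihilated by $\cN$. By averaging, we can choose a $T_c$-invariant system.

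We now replace each curvature by the equivariant curvature evaluated at $v$, i.e.\ we add the moment of $v$. Where condition (b) holds, the moment vanishes on the $E_j$, and on $V$ it is killed by $\pr$ at the points of $Y^\gen$. Where condition (a) holds, it kills $s$. The proof of Lemma~\ref{l:vanish} thus shows that the equivariant form is still supported in a small neighbourhood of the compact set $\Sigma$. Its component of top degree is $\omega$, because $d+\rk V=\dim Y$.

By the Berline--Vergne formula \cite[Ch.~7]{BGV}, the integral of $\omega$ near $\nu^{-1}(S')$ is therefore the contribution of the fixed points lying over $S'$ to the equivariant integral $\int_Y\varphi^T\cup e^T(V,s)$, evaluated at $v$. Summing over the components of $W$, we get the part of $\varphi^T\cap[M]^\vir$ carried by $S'$ in localized equivariant homology. By \cite{GP}, its degree is the displayed integral.
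\end{proof}

\section{Future Work}\label{s:future}

We leave three questions open. Firstly, Theorem~\ref{t:rigid} is only proved for vector bundles. We expect it to hold for all perfect crystals, and we expect the residues of degree $q+1$ to vary holomorphically. Secondly, we have defined the foliation on the stack of stable maps through its leaf space. It has the same tangent complex as the one of \cite{Alf}, but we have not compared the two graded mixed structures, and no proof above uses such a comparison. Finally, it would be useful to express the residual invariants of a foliation by curves as sums over graphs of algebraic trajectories, and to relate them to the classes of \cite{TV1}.

\appendix
\section{Adapted Superconnections}\label{s:super}

In this appendix, we adapt Quillen's superconnections \cite{Qu} to sheaves with a flat connection along a foliation.

Let $Y$ be a test stack. Let $\cI_0$ be the sheaf of smooth forms on $Y\setminus Y_S$ whose restriction to $Y^\gen$ lies in the ideal generated by $\cN_0$. It is a differential ideal, and membership in it can be checked on any dense open subset. The holomorphic forms in $\cI_0$ are those which vanish in $\overline\Omega{}^\bullet_\cF$. We write $\equiv$ for congruence modulo $\cI_0$.

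Let $G$ be one of the sheaves $H^i(\nu^*E_j)$, with its flat connection from Lemma~\ref{l:conn}(2). It has a presentation by vector bundles
\[0\longrightarrow P\overset{\delta}{\longrightarrow}P'\longrightarrow G\longrightarrow0 .\]
For example, we can take the boundaries and the cycles of a complex of vector bundles representing $\nu^*E_j$, which are locally free by descending induction. Since $\delta$ is injective on the fibres over a dense open set, $\delta x\equiv0$ implies $x\equiv0$.

We place $P$ in degree $-1$ and $P'$ in degree $0$. A \emph{superconnection} on $G$ is an operator of total degree one of the form
\[\bA=\delta+\nabla+k,\]
where $\nabla$ is a smooth connection on $P$ and on $P'$, and $k$ is a smooth $2$-form with values in $\Hom(P',P)$. The supertrace of $\frac1{j!}\big(\frac{\sqrt{-1}}{2\pi}\bA^2\big)^j$ is a closed $2j$-form $\ch_j(\bA)$. Scaling $\delta$ and $k$ to zero shows that it represents $\ch_j(P')-\ch_j(P)=\ch_j(G)$.

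\begin{df}
We say that $\bA$ is \textup{adapted} on an open subset of $Y\setminus Y_S$ if $\bA^2\equiv0$ there, and if locally
\begin{equation}\label{e:adapted}
\nabla|_{P'}\equiv\nabla_0+\delta\mu,
\end{equation}
where $\nabla_0$ is a holomorphic connection on $P'$ lifting that of $G$, and $\mu$ is a smooth $1$-form with values in $\Hom(P',P)$.
\end{df}

Where $\bA$ is adapted, we have $\ch_j(\bA)\in\cI_0^j$. Two holomorphic lifts differ by a term $\delta\mu$ modulo $\cI_0$. Condition \eqref{e:adapted} therefore does not depend on $\nabla_0$, and it is preserved by gluing with a partition of unity.

\begin{lem}\label{l:super}
Adapted superconnections have the following properties.
\begin{enumerate}
\item They exist on $Y\setminus Y_S$.
\item Any two of them on an open set $O$ are the ends of one on $O\times[0,1]$.
\item They pull back to adapted superconnections along dominant maps of test stacks.
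\item The classes constructed from them in Section~\ref{s:res} do not depend on the presentation of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
We claim that a connection on $P'$ satisfying \eqref{e:adapted} extends to an adapted superconnection, which is unique modulo $\cI_0$. The condition $\bA^2\equiv0$ reads
\[[\nabla,\delta]\equiv0,\qquad\nabla^2+\delta k+k\delta\equiv0,\qquad[\nabla,k]\equiv0 .\]
Since $\delta$ can be cancelled on the left, the first equation determines $\nabla|_P$, and the second equation on $P'$ determines $k$. The second equation on $P$ then follows by composing with $\delta$. So does the third, by the Bianchi identity.

For a holomorphic lift $\nabla_0$, the first equation has a local solution because $\nabla_0$ descends to $G$. The second has one on $P'$ because the connection of $G$ is flat. The general case of \eqref{e:adapted} is obtained from this one by conjugating with $1\pm\mu$. The local solutions agree modulo $\cI_0$, so we can glue them by a partition of unity. This proves the claim, and assertion 1.

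For assertion 2, interpolate linearly between the connections on $P'$, and apply the claim on $O\times[0,1]$ with the pulled-back ideal. By uniqueness, we can match the two ends by adding terms in $\cI_0$. Assertion 3 holds because a dominant map preserves the injectivity of $\delta$, and sends $\cI_0$ into the corresponding ideal.

For assertion 4, two presentations are dominated by their fibre product over $G$, which is again locally free. Let us thus consider a presentation surjecting onto $(P,P')$, with kernel $K\xrightarrow{\mathrm{id}}K$. A smooth splitting in degree $0$ identifies it with the direct sum of $(P\to P')$ and $(K\to K)$. Any connection on $K$ extends to a superconnection on $(K\to K)$ of square zero, with $k$ given up to sign by its curvature. The direct sum of this superconnection with $\bA$ is adapted wherever $\bA$ is, because $K$ lies in the image of the differential. It has the same Chern character forms as $\bA$, which concludes the proof.
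\end{proof}

\end{document}
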